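\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Tight Bounds for Discrete Incremental Voting on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discrete incremental voting, the vertices of a connected $n$-vertex graph hold opinions from $\{1,\ldots,k\}$. At each step a random vertex moves its opinion one unit towards that of a random neighbour. The final opinion is known to be the initial degree-weighted average $c$, rounded up or down, under conditions which require the second eigenvalue of the graph to tend to zero. No graph of bounded degree meets these conditions.

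We prove that on every graph of constant conductance, whatever its degrees, at most two adjacent opinions remain after $O(nk+n^{3/2})$ expected steps. For $k\ge3$ this is tight on every regular expander. The bound is new even for the complete graph.

We also determine when the process computes the average. For expanders with stationary distribution $\pi$ and $k\ge3$, the final opinion is $\floor c$ or $\ceil c$ with high probability from every initial configuration if and only if $k\|\pi\|_2^2=o(1)$. For regular expanders the condition reads $k=o(n)$.

On an arbitrary graph of conductance $\Phi$, the same method bounds the expected consensus time by $O(nk/\Phi+n^2/\Phi^2)$.
\end{abstract}

\section{Introduction}

\paragraph{Background on pull voting.}
In pull voting, a random vertex repeatedly copies the opinion of a random neighbour. On a connected graph one opinion eventually takes over, and its chance of doing so is proportional to the total degree of its initial supporters~\cite{HP}. Cooper, Radzik and Shiraga~\cite{CRS23} introduced \emph{discrete incremental voting} (DIV), a variant for integer opinions in which a vertex moves only one unit towards the opinion it sees. The expected final opinion of DIV is the initial average. This paper concerns two questions: how fast the opinions contract, and when the final opinion itself is the rounded average.

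\paragraph{Discrete incremental voting: The process.}
Let $G=(V,E)$ be a connected simple graph with $n$ vertices and $m$ edges. Each vertex $v$ holds an opinion $X_v\in[k]=\{1,\ldots,k\}$. In one step of the \emph{asynchronous vertex process}, a uniformly random vertex $u$ observes a uniformly random neighbour $w$ and updates
\[
X_u\leftarrow X_u+\operatorname{sgn}(X_w-X_u).
\]
The \emph{range} $\max_vX_v-\min_vX_v$ never increases. Let $T_j$ be the first step at which all opinions lie in a set of $j$ consecutive integers. From step $T_2$ onwards the process is two-opinion pull voting. It ends at step $T_1$, when every vertex holds the \emph{winning opinion} $X^*$.

\paragraph{Discrete incremental voting: Results.}
Let $P$ be the transition matrix of the simple random walk on $G$, and let $\pi_v=d(v)/2m$. Put $Q(S,U)=\sum_{u\in S,w\in U}\pi_uP(u,w)$ and
\[
\Phi=\min_{0<\pi(S)\le1/2}\frac{Q(S,S^C)}{\pi(S)},\qquad
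\rho=\|\pi\|_2^2=\sum_v\pi_v^2,\qquad
c=\sum_v\pi_vX_v(0).
\]
By an \emph{expander} we mean a graph whose conductance $\Phi$ is at least a fixed positive constant. Its degrees are unrestricted, and it may be bipartite. Regular graphs have $\rho=1/n$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
{\sc Time to reach two adjacent opinions.}\\
Let $G$ be an expander. For any initial opinions from $[k]$,
\[
\E[T_2]=O(nk+n^{3/2}).
\]
If $k\ge3$ and $\rho=O(1/n)$, then some initial configuration has $\E[T_2]=\Omega(nk+n^{3/2})$.
\end{theorem}

In particular, $T_2=o(n^2)$ with high probability whenever $k=o(n)$. The condition on $k$ cannot be relaxed: if half of the vertices start at $1$ and half at $k$, at least $\floor{n/2}(k-2)$ steps are needed.

\begin{theorem}\label{thm:win}
{\sc The winning opinion on expanders.}\\
Let $G$ be an expander, with initial opinions from $[k]$.
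\begin{enumerate}[(i)]
\item Suppose $k\rho=o(1)$, and let $i=\floor c$. From any initial configuration,
\[
\Pr(X^*=i)=i+1-c+o(1),\qquad \Pr(X^*=i+1)=c-i+o(1).
\]
\item Suppose $k\ge3$ and $k\rho=\Omega(1)$. Then there is an initial configuration for which $\Pr(X^*\notin\{\floor c,\ceil c\})=\Omega(1)$.
\end{enumerate}
\end{theorem}

Most of the argument applies to any value of $\Phi$.

\begin{theorem}\label{thm:gen}
{\sc General graphs.}\\
For any connected graph and any initial opinions from $[k]$,
\begin{gather*}
\E[T_3]=O\Big(\frac{nk}{\Phi}+\frac{n\log^3n}{\Phi^2}\Big),\qquad
\E[T_2]=O\Big(\frac{nk}{\Phi}+\frac{n^{3/2}\sqrt{\log n}}{\Phi^2}\Big),\\
\E[T_1]=O\Big(\frac{nk}{\Phi}+\frac{n^2}{\Phi^2}\Big).
\end{gather*}
The conclusion of Theorem~\ref{thm:win}(i) holds provided $\rho\,(k/\Phi+\Phi^{-2}\log^3n)=o(1)$.
\end{theorem}

The term $nk/\Phi$ in the bounds on $T_2$ and $T_1$ is necessary on every graph (Lemma~\ref{lem:lower}). We do not claim that the other terms in Theorem~\ref{thm:gen} are optimal.

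\begin{remark}
In the \emph{edge process}, $(u,w)$ is a uniformly random oriented edge. If $d_{\max}/d_{\min}=O(1)$, all three theorems hold for this process, with $c$ the unweighted average and $\rho=1/n$. The proofs apply unchanged to the symmetric matrix $P$ which has $P(u,w)=1/d_{\max}$ on edges and the remaining probability on the diagonal. Its conductance is $\Theta(\Phi)$, and a constant fraction of its steps use an edge.
\end{remark}

\paragraph{Previous work.}
Let $\lambda$ be the second largest absolute eigenvalue of $P$. Complete graphs and random graphs $G(n,p)$ were studied in~\cite{CRS23}, which also shows that on a path the winner need not be the rounded average. In~\cite{CRS24}, Cooper, Radzik and Shiraga assume $\lambda k=o(1)$, $k=o(n/\log n)$ and $\pi_{\min}=\Theta(1/n)$. They prove
\[
\E[T_2]=O(nk\log n+n^{5/3}\log n+\lambda kn^2+\sqrt\lambda\,n^2),
\]
and derive the conclusion of Theorem~\ref{thm:win}(i). Their hypotheses imply ours, because $0=P(v,v)\ge\pi_v-\lambda$ gives $\rho\le\pi_{\max}\le\lambda$.

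The strongest earlier results known to us are due to Berenbrink, Cooper, G\"otte, Hintze and Radzik~\cite{BCGHR}. When $\pi_{\min}=\Theta(1/n)$ and $\lambda$ is bounded away from $1$, they show $\E[T_3]=O(nk\log(nk)+\lambda^2n^2\log n)$. For the passage from three opinions to two they use the bound $O(n^{5/3}\log n+\sqrt\lambda\,n^2)$ of~\cite{CRS24}. This yields the conclusion of Theorem~\ref{thm:win}(i) for almost regular graphs with $\lambda=o(1/\log^4n)$ and $k=o(n/\log^2n)$. For general graphs they prove
\[
\E[T_1]=O\Big(\frac{nk\log(nk)}{\Phi^2}+\frac{d_{\rm ave}}{d_{\min}}\cdot\frac{n^2}{\Phi^2}\Big),
\]
and they give regular graphs on which $\Omega(nk/\Phi)$ steps are needed.

Theorems~\ref{thm:main} and~\ref{thm:win} remove the requirement $\lambda\to0$, the degree assumptions and the logarithmic losses. Theorem~\ref{thm:gen} removes the factors $\log(nk)/\Phi$ and $d_{\rm ave}/d_{\min}$ from the two terms of the last display.

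\paragraph{Graphs to which the results apply.}
\begin{itemize}
\item Random $d$-regular graphs are expanders with high probability for each fixed $d\ge3$~\cite{Bol}. On these graphs, as on $K_n$, the winner is the rounded average from every initial configuration exactly when $k=o(n)$. For fixed $d$, the results above did not cover even $k=3$.
\item The hypercube has $\Phi=1/\log_2n$. By Theorem~\ref{thm:gen}, the winner is the rounded average for $k=o(n/\log n)$.
\item The torus of fixed dimension $d\ge3$ has $\Phi=\Theta(n^{-1/d})$, so the same holds for $k=o(n^{1-1/d})$.
\end{itemize}

\paragraph{Strong concentration of the winning opinion.}
Let $G$ be an expander with $\pi_{\max}=O(1/n)$. Suppose that $k\le n$ and that $c$ is at least a constant $\delta>0$ away from every integer. Put $h=\sqrt{n/(k+\sqrt n)}$. Theorem~\ref{thm:main} and repeated use of Markov's inequality give $T_2=O(n^2/h)$ with probability at least $1-e^{-h}$. The weighted average is a martingale with increments $O(1/n)$. By the Azuma--Hoeffding inequality, it moves by $\delta$ within this many steps with probability at most $2e^{-\Omega(h)}$. If it does not, the two opinions left at step $T_2$ are $\floor c$ and $\ceil c$. Hence
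\[
\Pr(X^*\notin\{\floor c,\ceil c\})\le 3e^{-\Omega(h)}.
\]
For $k=o(n/\log^2n)$ this is $n^{-\omega(1)}$, so the polynomially small failure probability of~\cite{BCGHR} also holds without their condition on $\lambda$.

\paragraph{Proof outline.}
Fix an integer $j$. The weight above level $j$ has a negative drift only when some edge joins an opinion above $j$ to an opinion below $j$. Such edges drive the arguments of~\cite{CRS24,BCGHR}, where for small ranges they are supplied by the expander mixing lemma. On a sparse graph there may be none, since vertices of opinion $j$ can separate the two sides.

We show instead that such edges must appear over time. By following a bilinear function of the two sides, we bound the number of \emph{random walks} from one side to the other, integrated over the whole process (Lemma~\ref{lem:key}). This lets us argue as if the graph were the kernel of a walk of any chosen duration $r$, at the cost of a factor $r$ in time. In Section~\ref{sec:range} we increase $r$ geometrically until three opinions remain.

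With three opinions, the lighter extreme opinion has expected weight $O(n^{-1/2})$ after $O(n^{3/2})$ steps. A coupling with pull voting removes it in a further $O(n^{3/2})$ steps. Avoiding a logarithmic loss here takes an estimate for three coalescing walks, given in Section~\ref{sec:couple}. The winning opinion is treated in Section~\ref{sec:win}.

\paragraph{Notation.}
Asymptotics are as $n\to\infty$, and we assume $n$ is large. With high probability means with probability $1-o(1)$. In statements about expanders, implied constants may depend on the lower bound on $\Phi$. For $f,g:V\to\mathbb R$ we write $\pi(f)=\sum_v\pi_vf_v$ and $\ip fg=\pi(fg)$, where products of functions are pointwise. Also $x_+=\max\{x,0\}$. We use freely that $\pi_{\min}\ge n^{-2}$ and $n^{-2}\le\Phi\le1$.

\section{Basic properties of the process}\label{sec:basic}

We work in continuous time, with $u$ observing $w$ at the points of a Poisson process of rate $P(u,w)$. Observations occur at total rate $n$. Hence the time $\tau_j$ of step $T_j$ satisfies
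\begin{equation}\label{eq:clock}
\E[T_j]=n\,\E[\tau_j].
\end{equation}
These expectations are finite, as consensus can be reached from each of the finitely many configurations. Let $\cL$ be the generator of the process. For a function $g$ of the configuration we write $g(t)=g(X(t))$, and omit $t$ inside time integrals. We call $g$ a supermartingale if $\cL g\le0$.

Let $H_r=e^{r(P-I)}$ be the transition matrix of the rate-one random walk over time $r$, and let $Q_r(S,U)=\ip{\one_S}{H_r\one_U}$. Both $P$ and $H_r$ are self-adjoint, so $Q$ and $Q_r$ are symmetric. Let $\gamma=1-\lambda_2$ be the spectral gap of $P$. Cheeger's inequality and the spectral theorem give (see~\cite{LP})
\begin{equation}\label{eq:spec}
\gamma\ge\Phi^2/2,\qquad |Q_r(S,U)-\pi(S)\pi(U)|\le e^{-\gamma r}\sqrt{\pi(S)\pi(U)}.
\end{equation}
Put $\theta=\gamma^{-1}\log(2n^2)\ge1$. Applying \eqref{eq:spec} to single vertices,
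\begin{equation}\label{eq:mix}
\tfrac12\pi_v\le H_\theta(u,v)\le\tfrac32\pi_v,\qquad H_r(v,v)\le\pi_{\max}+e^{-\gamma r}.
\end{equation}

For an integer $j$, let $A_j=\{v:X_v>j\}$ and $B_j=\{v:X_v<j\}$ be the sets above and below level $j$. Define
\[
a_j=\pi\big((X-j)_+\big),\quad b_j=\pi\big((j-X)_+\big),\quad y_j=\min\{a_j,b_j\},\quad D_j=Q(A_j,B_j).
\]
The current average is $W=\pi(X)=j+a_j-b_j$. That $W$ is a martingale was shown in~\cite{CRS23}.

\begin{lemma}\label{lem:drift}{\sc Drift of the weights.}
\begin{enumerate}[(i)]
\item $\cL a_j=\cL b_j=-D_j$. Hence $a_j,b_j,y_j$ are supermartingales, and $\E\int_0^\infty D_j\,dt\le y_j(0)$.
\item $W$ is a martingale, and $\E[(W(\tau)-c)^2]\le\rho\,\E[\tau]$ for every stopping time $\tau$.
\item Let $g,h\ge0$ be supermartingales, with $g$ nondecreasing and $h$ nonincreasing in every opinion. Then $gh$ is a supermartingale.
\end{enumerate}
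\end{lemma}
\begin{proof}
Let $X_u>X_w$. The observations of $w$ by $u$ and of $u$ by $w$ together contribute
\[
Q(u,w)\big(\one_{X_w\ge j}-\one_{X_u>j}\big)=-Q(u,w)\one_{X_w<j<X_u}
\]
to $\cL a_j$. Summing gives $\cL a_j=-D_j$, and $b_j$ is symmetric. The integral bound follows since $a_j,b_j\ge0$.

For (ii), $\cL W=\cL a_j-\cL b_j=0$. Vertex $v$ moves at rate at most $1$ and changes $W$ by $\pm\pi_v$, so the variance of $W$ grows at rate at most $\rho$.

For (iii), the increments of $g$ and $h$ in any move have nonpositive product. Thus $\cL(gh)\le g\cL h+h\cL g\le0$.
\end{proof}

The next two lemmas hold for any finite Markov chain. The first will be applied to products of an upper and a lower weight; such a product was used as a potential in~\cite{CRS24}.

\begin{lemma}\label{lem:two}{\sc Two potentials.}
Let $g,h\ge0$ be supermartingales, let $\delta>0$, and let $\sigma$ be the first time that $gh\le\delta$. Suppose that from every state with $gh>\delta$,
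\[
\E\int_0^\sigma\min\Big\{\frac{g(t)}{g(0)},\frac{h(t)}{h(0)}\Big\}\,dt\le\Lambda .
\]
Then from every such state, $\E[\sigma]=O\big(\Lambda\,(1+\log(g(0)h(0)/\delta))\big)$.
\end{lemma}
\begin{proof}
Let $\mu(t)$ be the minimum in the display, multiplied by $\one_{\sigma>t}$. Its expectation is nonincreasing, so $\E[\mu(t)]\le\Lambda/t$. The maximum of the two ratios has expectation at most $2$. By the Cauchy--Schwarz inequality, for $t=8\Lambda$,
\[
\E\big[\sqrt{g(t)h(t)}\,\one_{\sigma>t}\big]\le\sqrt{2\Lambda/t}\,\sqrt{g(0)h(0)}=\tfrac12\sqrt{g(0)h(0)}.
\]
By the Markov property, $\Pr(\sigma>8\Lambda i)\le2^{-i}\sqrt{g(0)h(0)/\delta}$ for every integer $i\ge0$. Sum the minimum of this bound and $1$ over $i$.
\end{proof}

\begin{lemma}\label{lem:halve}{\sc Repeated halving.}
Let $f$ be a supermartingale with values in $[0,1]$. Suppose that from every state with $f>0$ we have $\E[f(t)]\le\frac{23}{24}f(0)$ for $t\ge\alpha+\kappa/f(0)$. Then for $0<\eps\le1/2$ there is $t=O(\alpha\log(1/\eps)+\kappa/\eps)$ such that $\E[f(t)]\le\eps$ from every state.
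\end{lemma}
\begin{proof}
Let $\delta>0$ and $t=\alpha+\kappa/\delta$. Whether $f(0)\ge\delta$ or $f(0)<\delta$, we have $\E[f(t)]-\delta\le\frac{23}{24}(f(0)-\delta)$. So a bounded number of periods of this length take $\E f\le4\delta$ to $\E f\le2\delta$. Use $\delta=1/4,1/8,\ldots$ in turn until $2\delta\le\eps$.
\end{proof}

\section{Asynchronous DIV: reaching two opinions}

This section proves Theorem~\ref{thm:main} and the time bounds of Theorem~\ref{thm:gen}. By \eqref{eq:clock}, the main task is to show that $\E[\tau_2]=O(k+\sqrt n)$ on expanders. Section~\ref{sec:key} gives the basic inequality. Section~\ref{sec:range} uses it to reach three opinions, Section~\ref{sec:couple} analyses the three-opinion process, and Section~\ref{sec:proof} combines the results.

\subsection{Opinions on opposite sides of a level}\label{sec:key}

Fix $j$ and write $p=\one_{A_j}$ and $q=\one_{B_j}$. For $s\ge0$ define
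\[
F_s=\ip{q\cdot Pp}{H_sq}+\ip{p\cdot Pq}{H_sp}.
\]
Since $\pi(q\cdot Pp)=\pi(p\cdot Pq)=D_j$, we have $0\le F_s\le2D_j$.

\begin{lemma}\label{lem:key}
For every initial configuration, every integer $j$ and every $r>0$,
\begin{equation}\label{eq:key}
\E\int_0^\infty Q_r(A_j,B_j)\,dt\;\le\;\frac12\,\E\int_0^\infty\!\!\int_0^rF_s\,ds\,dt\;\le\;r\,y_j(0).
\end{equation}
In particular,
\begin{equation}\label{eq:keymix}
\E\int_0^\infty\pi(A_j)\pi(B_j)\,dt\le2\theta\,y_j(0).
\end{equation}
\end{lemma}
\begin{proof}
At every vertex $u$,
\begin{equation}\label{eq:heat}
\cL p\ge(P-I)p-q\cdot Pp,\qquad \cL q\ge(P-I)q-p\cdot Pq .
\end{equation}
By symmetry it is enough to check the first inequality. If $X_u\in\{j,j+1\}$, an observation of $w$ replaces $p_u$ by $p_w$, so both sides equal $((P-I)p)_u$. If $X_u<j$, both sides vanish. If $X_u>j+1$, the left side is zero and the right side is nonpositive.

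Let $Z=\int_0^rH_s\,ds$. This matrix is self-adjoint, has nonnegative entries, and satisfies $(P-I)Z=H_r-I$. Consider the function $\Gamma=\ip p{Zq}\ge0$. An opinion changes by only one unit at a time, so no move changes both $p$ and $q$. Therefore
\[
\cL\Gamma=\ip{\cL p}{Zq}+\ip{Zp}{\cL q}.
\]
Substituting \eqref{eq:heat} and using $\ip pq=0$,
\[
\cL\Gamma\ge2\ip p{(H_r-I)q}-\int_0^rF_s\,ds=2Q_r(A_j,B_j)-\int_0^rF_s\,ds .
\]
At consensus $\Gamma=0$, so $\E\int_0^\infty\cL\Gamma\,dt=-\Gamma(0)\le0$. This proves the first inequality of \eqref{eq:key}. The second follows from $F_s\le2D_j$ and Lemma~\ref{lem:drift}(i). For \eqref{eq:keymix}, take $r=\theta$ and use \eqref{eq:mix}.
\end{proof}

\subsection{Reduction of the range to three opinions}\label{sec:range}

Let $\Phi_r$ be the conductance of $H_r$, defined as $\Phi$ is but with $Q_r$ in place of $Q$. The next lemma is a continuous-time form of a theorem of Kwok and Lau~\cite{KL} on powers of lazy regular graphs. We include a proof, by a level-set argument similar to that of Neeman~\cite{Nee}.

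\begin{lemma}\label{lem:power}
If $1\le r\le\Phi^{-2}$, then $\Phi_r\ge\Phi\sqrt r/15$.
\end{lemma}
\begin{proof}
Let $0<\pi(S)\le1/2$. Put $\eta=Q_r(S,S^C)$ and $f=H_{r/2}\one_S$. Then $0\le f\le1$, $\pi(f)=\pi(S)$ and $\pi(f(1-f))=\eta$. As $rxe^{-rx}\le1-e^{-rx}$ for $x\ge0$, the spectral theorem gives
\[
\sum_{f_u>f_w}Q(u,w)(f_u-f_w)^2=\ip{\one_S}{(I-P)H_r\one_S}\le\eta/r .
\]
For $0<z<1$ let $S_z=\{v:f_v>z\}$, and put $\mathcal I=\int_0^1z(1-z)Q(S_z,S_z^C)\,dz$. The function $z(1-z)$ is $1$-Lipschitz and at most $1/4$ on $[0,1]$. Using Cauchy--Schwarz in the second step,
\[
\mathcal I\le\sum_{f_u>f_w}Q(u,w)(f_u-f_w)\big[f_u(1-f_u)+(f_u-f_w)\big]
\le\sqrt{\frac\eta r}\sqrt{\frac\eta4}+\frac\eta r\le\frac{3\eta}{2\sqrt r}.
\]
On the other hand, $|\one_{S_z}-f|\le f(1-f)/(z(1-z))$ pointwise, and so $|\pi(S_z)-\pi(S)|\le\eta/(z(1-z))$. It follows that
\[
Q(S_z,S_z^C)\ge\Phi\min\{\pi(S_z),\pi(S_z^C)\}\ge\Phi\Big(\pi(S)-\frac{\eta}{z(1-z)}\Big).
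\]
Thus $\mathcal I\ge\Phi(\pi(S)/6-\eta)$. Since $\Phi\le1/\sqrt r$, the two bounds give $\Phi\pi(S)/6\le5\eta/(2\sqrt r)$.
\end{proof}

We next sum \eqref{eq:key} over all levels with exponential weights. Exponential potentials are a standard tool in load balancing; see for example~\cite{Ghosh}.

\begin{lemma}\label{lem:exp}
Let $r>0$ and $0<\phi\le\Phi_r$. Put $\beta=1+\phi/2$ and
\[
Y=\sum_{u,v}\pi_u\pi_v\beta^{X_u-X_v},
\]
and let $\sigma$ be the first time that $Y\le4$. Then $Y$ is a supermartingale. If the initial range is $K$, then $\E[\sigma]=O(rK/\phi)$. The range at time $\sigma$ is $O(\phi^{-1}\log n)$.
\end{lemma}
\begin{proof}
We have $Y=gh$, where $g=\pi(\beta^X)$ and $h=\pi(\beta^{-X})$. Write $f=\beta^X$ and
\[
E^+=\sum_{X_u>X_w}Q_r(u,w)(f_u-\beta f_w)\ge0 .
\]
Summing geometric series gives
\[
\sum_{j\in\mathbb Z}\beta^ja_j=\frac{\beta\,g}{(\beta-1)^2},\qquad
\sum_{j\in\mathbb Z}\beta^jQ_r(A_j,B_j)=\frac{E^+}{\beta-1}.
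\]
The first identity shows that $g$ is a supermartingale. So is $h$, by symmetry, and so is $Y$, by Lemma~\ref{lem:drift}(iii). The two identities and \eqref{eq:key} give
\begin{equation}\label{eq:Eplus}
\E\int_0^\infty E^+\,dt\le\frac{r\beta}{\beta-1}\,g(0)\le\frac{3r}\phi\,g(0).
\end{equation}
Define $E^-$ in the same way from $-X$. It satisfies \eqref{eq:Eplus} with $h$ in place of $g$.

Let $\mu$ be a median of the current opinions under $\pi$. For $z\ge\beta^\mu$ the set $\{f>z\}$ has measure at most $1/2$. Hence
\[
\sum_{X_u>X_w}Q_r(u,w)(f_u-f_w)=\int_0^\infty Q_r(\{f>z\},\{f\le z\})\,dz
\ge\phi\,\pi\big((f-\beta^\mu)_+\big)\ge\phi(g-\beta^\mu).
\]
By the symmetry of $Q_r$ we also have $\sum_{X_u>X_w}Q_r(u,w)f_w\le g/2$. So if $g\ge2\beta^\mu$, then $E^+\ge\phi g/2-\phi g/4=\phi g/4$. Likewise, if $h\ge2\beta^{-\mu}$, then $E^-\ge\phi h/4$. One of these cases occurs whenever $gh>4$. Before time $\sigma$, therefore,
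\[
\min\Big\{\frac g{g(0)},\frac h{h(0)}\Big\}\le\frac4\phi\Big(\frac{E^+}{g(0)}+\frac{E^-}{h(0)}\Big).
\]
By \eqref{eq:Eplus}, Lemma~\ref{lem:two} applies with $\delta=4$ and $\Lambda=24r/\phi^2$. Since $1+\log(Y(0)/4)\le\log Y(0)\le K\phi/2$, we get $\E[\sigma]=O(rK/\phi)$. Finally, the range $K'$ at time $\sigma$ satisfies $n^{-4}\beta^{K'}\le Y(\sigma)\le4$.
\end{proof}

\begin{lemma}\label{lem:three}
On any connected graph, $\E[\tau_3]=O(k/\Phi+\Phi^{-2}\log^3n)$.
\end{lemma}
\begin{proof}
For $i=0,1,\ldots,\floor{\log_2(1/\Phi)}$ in turn, apply Lemma~\ref{lem:exp} with $r_i=4^i$ and $\phi_i=2^i\Phi/15$. Lemma~\ref{lem:power} permits this choice. Stage $0$ takes expected time $O(k/\Phi)$. Stage $i\ge1$ starts with range $O(\phi_i^{-1}\log n)$, so it takes expected time $O(r_i\phi_i^{-2}\log n)=O(\Phi^{-2}\log n)$. There are $O(\log n)$ stages. The last has $\phi_i\ge1/30$ and leaves range $O(\log n)$.

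Now let the current extreme opinions be $\ell$ and $\ell'\ge\ell+3$. Their weights are
\[
g=a_{\ell'-1}=\pi(A_{\ell'-1}),\qquad h=b_{\ell+1}=\pi(B_{\ell+1}).
\]
The sets $B_{\ell'-1}$ and $A_{\ell+1}$ cover $V$ at all times. Hence
\[
\min\Big\{\frac g{g(0)},\frac h{h(0)}\Big\}\le\frac{\pi(A_{\ell'-1})\pi(B_{\ell'-1})}{g(0)}+\frac{\pi(A_{\ell+1})\pi(B_{\ell+1})}{h(0)} .
\]
By \eqref{eq:keymix}, Lemma~\ref{lem:two} applies with $\Lambda=4\theta$ and $\delta=n^{-4}/2$. As $gh\le\delta$ forces $gh=0$, an extreme opinion disappears in expected time $O(\theta\log n)$. This has to happen $O(\log n)$ times, and $\theta=O(\Phi^{-2}\log n)$.
\end{proof}

\subsection{Coupling with pull voting and coalescing walks}\label{sec:couple}

The \emph{ancestral line} of a vertex $v$ at time $t$ starts at $v$ and runs backwards in time. It moves from $u$ to $w$ whenever it meets an observation of $w$ by $u$. The lines of all vertices form a system of coalescing rate-one random walks, which is the usual dual of pull voting~\cite{AF}. The next lemma is the coupling of~\cite{CRS23,CRS24} in dual form.

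\begin{lemma}\label{lem:line}
Suppose all initial opinions lie in $[\ell,\ell']$. If $X_v(t)\in\{\ell,\ell'\}$, then the ancestral line of $v$ at time $t$ ends at a vertex whose initial opinion is $X_v(t)$.
\end{lemma}
\begin{proof}
A vertex holds $\ell'$ just after observing $w$ only if $X_w=\ell'$, and similarly for $\ell$. Apply this at each jump of the line.
\end{proof}

Let $N_t$ be the number of coalescing walks left at time $t$, when one walk starts from each vertex. We need a bound on $N_t$ that does not depend on the degrees. Its proof uses the moving-target idea of Oliveira~\cite{Oli}, and a division of the walks into groups as in~\cite{Oli,KMS}.

\begin{lemma}\label{lem:coal}
For $1/2\le M\le n/2$ there is $t=O(\theta\log n+n/(\gamma M))$ such that $\E[N_t]\le1+M$.
\end{lemma}
\begin{proof}
If $f$ vanishes on $S$, then $\pi(f)^2\le(1-\pi(S))\ip ff$, and so $\ip f{(I-P)f}\ge\gamma\pi(S)\ip ff$. Over time $r$, the transition operator of the walk killed on $S$ therefore has norm at most $e^{-\gamma\pi(S)r}$. Multiplying such operators, we see that a stationary walk avoids a deterministic, piecewise constant moving set $(S_r)$ with probability at most
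\begin{equation}\label{eq:target}
\exp\Big(-\gamma\int\pi(S_r)\,dr\Big).
\end{equation}

Start with $N\ge2$ walks at distinct vertices. Realise the system by $N$ independent numbered walks, where a walk is deleted on meeting a surviving walk of smaller number. Call the first $L=\ceil{N/2}$ walks \emph{leaders}, and let $S_r$ be the set occupied by the surviving leaders at time $r$. This set does not depend on the other walks. Put $t=128n/(\gamma N)$.

Call $v$ \emph{light} if $\pi_v<1/(16n)$. By \eqref{eq:mix}, at any time after $\theta$ each independent walk is at a light vertex with probability at most $1/8$. So with probability at least $1/2$, the leaders spend total time at most $Lt/4$ at light vertices during $[\theta,\theta+t]$. Condition on leader trajectories with this property.

If $|S_{\theta+t}|\le L/2$, then at least $N/4$ walks have been deleted. Otherwise, since surviving leaders occupy distinct vertices,
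\[
\int_\theta^{\theta+t}\pi(S_r)\,dr\ge\frac1{16n}\Big(\frac{Lt}2-\frac{Lt}4\Big)\ge\frac1\gamma .
\]
In this case \eqref{eq:mix} and \eqref{eq:target} show that each of the other $\floor{N/2}\ge N/3$ walks is deleted with probability at least $(1-e^{-1})/2\ge1/4$.

Removing the conditioning, at least $N/24$ walks are deleted in expectation by time $\theta+t$. Now apply Lemma~\ref{lem:halve} to $(N-1)/n$, with $\alpha=\theta$, $\kappa=128/\gamma$ and $\eps=M/n$.
\end{proof}

For the three-opinion process we shift the opinions to $\{-1,0,1\}$ and drop the subscript $j=0$. Thus $A$ and $B$ are the sets holding $1$ and $-1$, with $a=\pi(A)$ and $b=\pi(B)$. Put
\[
J=\E\int_0^\infty ab\,dt .
\]
By \eqref{eq:keymix}, $J\le2\theta y(0)$. The next lemma removes the factor $\theta$ when both extreme opinions have small weight.

\begin{lemma}\label{lem:sharp}
Let $G$ be an expander with $\pi_{\max}\le1/(36\theta^2)$. For initial opinions in $\{-1,0,1\}$,
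\[
J=O\big(y(0)+\theta^3a(0)b(0)\big).
\]
\end{lemma}
\begin{proof}
Put $\delta_s=3\theta\pi_{\max}+(1+1/\gamma)e^{-\gamma s}$. We first show that
\begin{equation}\label{eq:Fs}
\E[F_s(\theta)]\le ab\,\big(4(a+b)+3\delta_s\big).
\end{equation}
In \eqref{eq:Fs} and its proof, $A,B,a,b$ without a time argument refer to time $0$.

Choose $u$ from $\pi$. Given $u$, choose $w$ from $P(u,\cdot)$ and $v$ from $H_s(u,\cdot)$ independently. The first summand of $F_s(\theta)$ has expectation
\begin{equation}\label{eq:triple}
\Pr\big(w\in A(\theta),\ u\in B(\theta),\ v\in B(\theta)\big).
\end{equation}
Realise the ancestral lines of $w,u,v$ by independent walks $\xi^1,\xi^2,\xi^3$ from these vertices. When two lines meet, both continue along the walk of smaller index. By Lemma~\ref{lem:line}, on the event in \eqref{eq:triple} the first line ends in $A$ and the other two end in $B$, so neither of those meets the first. Thus $\xi^1_\theta\in A$ and $\xi^2_\theta\in B$, and either $\xi^3_\theta\in B$ or $\xi^3$ meets $\xi^2$. By \eqref{eq:mix}, the probability \eqref{eq:triple} is at most
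\[
\tfrac32a\,\big(\tfrac94b^2+\nu\big),\qquad\text{where }\ \nu=\Pr\big(\xi^2_\theta\in B,\ \xi^2\text{ and }\xi^3\text{ meet in }[0,\theta]\big).
\]
By reversibility and \eqref{eq:mix},
\[
\mu_r(x):=\Pr(\xi^2_r=\xi^3_r=x)=\pi_xH_{2r+s}(x,x)\le\pi_x\big(\pi_{\max}+e^{-\gamma(2r+s)}\big).
\]
If the two walks meet, then either they are together at time $\theta$, or at some earlier time one of them jumps from a vertex occupied by both. Counting these jumps in expectation,
\begin{align*}
\nu&\le\sum_{x\in B}\mu_\theta(x)+\int_0^\theta\sum_x\mu_r(x)\big((I+P)H_{\theta-r}\one_B\big)(x)\,dr\\
&\le b\,(\pi_{\max}+e^{-\gamma s})+2b\int_0^\theta\big(\pi_{\max}+e^{-\gamma(2r+s)}\big)dr\;\le\;b\,\delta_s .
\end{align*}
Adding the symmetric bound for the second summand of $F_s$ proves \eqref{eq:Fs}.

As $\gamma=\Omega(1)$, we can fix $R=O(1)$ with $3(1+1/\gamma)\gamma^{-1}e^{-\gamma R}\le1/4$. For large $n$ we have $R\le\theta$, and $\int_R^\theta3\delta_s\,ds\le1/2$ by the assumption on $\pi_{\max}$.

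By Lemma~\ref{lem:drift}(iii), $ab$ is a supermartingale, so times before $\theta$ contribute at most $\theta a(0)b(0)$ to $J$. From time $\theta$ onwards, use $ab\le2Q_\theta(A,B)$ and the first inequality of \eqref{eq:key}. For $s\le R$ bound $F_s$ by $2D$. For $s>R$ bound $\E[F_s(t)]$ by applying \eqref{eq:Fs} from time $t-\theta$. This gives
\begin{equation}\label{eq:J}
J\le\theta a(0)b(0)+2R\,y(0)+\frac J2+4\theta\,\E\int_0^\infty ab\,(a+b)\,dt .
\end{equation}
Let $\sigma$ be the first time that $a+b\ge1/(16\theta)$. Times before $\sigma$ contribute at most $J/4$ to the last term of \eqref{eq:J}. At time $\sigma$ we have $y\le32\theta\,ab$. By $a+b\le1$, \eqref{eq:keymix} and optional stopping, times after $\sigma$ contribute at most
\[
8\theta^2\,\E[y(\sigma)\one_{\sigma<\infty}]\le256\,\theta^3a(0)b(0).
\]
Since $J$ is finite, \eqref{eq:J} yields $J/4\le2R\,y(0)+257\,\theta^3a(0)b(0)$.
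\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We begin with the lower bounds, which hold on every graph. The first extends the cut argument of~\cite{BCGHR}.

\begin{lemma}\label{lem:lower}
For any connected graph and any $k\ge3$, some initial configuration with opinions from $[k]$ has $\E[\tau_2]=\Omega(k/\Phi+\rho^{-1/2})$.
\end{lemma}
\begin{proof}
It is enough to attain each term separately. Let $S$ attain the conductance, and start with opinion $k$ on $S$ and opinion $1$ elsewhere. Let $g$ be the $\pi$-weighted mean opinion on $S$ minus that on $S^C$. The contributions to $\cL g$ of edges within $S$ or within $S^C$ cancel, so
\[
|\cL g|\le Q(S,S^C)\big(1/\pi(S)+1/\pi(S^C)\big)\le2\Phi .
\]
As $g(0)=k-1$ and $g(\tau_2)\le1$, we get $\E[\tau_2]\ge(k-2)/(2\Phi)$.

This also gives the second term if $\rho>10^{-4}$. Otherwise put $\eps=\sqrt\rho$ and $t=1/(100\eps)\ge1$. Give the vertices independent opinions $1,-1,0$ with probabilities $\eps,\eps,1-2\eps$. By Lemma~\ref{lem:line}, at all times $\Pr(u\in A)\le\eps$ and $\Pr(u\in A,\,w\in B)\le\eps^2$. In particular $\E[D]\le\eps^2$.

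The martingale $a(t)+\int_0^tD$ has mean $\eps$ and initial variance at most $\eps\rho$. It jumps by $\pm\pi_u$ at rate at most $\one_{u\in A}+P(u,A)$, so its variance grows at rate at most $2\eps\rho$. Hence
\[
\E|a(t)-\eps|\le\eps^2t+\sqrt{\eps\rho(1+2t)}\le\eps/5 .
\]
So $\Pr(a(t)=0)\le1/5$, and the same holds for $b$. Therefore $\Pr(\tau_2>t)\ge3/5$, and some fixed initial configuration has $\E[\tau_2]\ge3t/5$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main} and of the time bounds in Theorem~\ref{thm:gen}}]
In view of \eqref{eq:clock}, Lemma~\ref{lem:lower} gives the lower bound in Theorem~\ref{thm:main}, and Lemma~\ref{lem:three} gives the bound on $T_3$. It remains to consider initial opinions in $\{-1,0,1\}$.

The function $f=\sqrt{ab}$ is a supermartingale, because $ab$ is one. Moreover
\begin{equation}\label{eq:fJ}
y\le f,\qquad t\,(\E[f(t)])^2\le t\,\E[a(t)b(t)]\le J .
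\end{equation}
Let $1/n\le\eps\le1/6$, and suppose that $\E[f(t_1)]\le\eps$ from every three-opinion configuration. Lemma~\ref{lem:coal} with $M=1/(6\eps)$ provides $t_2=O(\theta\log n+n\eps/\gamma)$ such that $\E[N_{t_2}]\le1/(3\eps)$.

Trace all ancestral lines from time $t_1+\theta+t_2$ back to time $t_1$. They are independent of $X(t_1)$. If both extreme opinions survive, then by Lemma~\ref{lem:line} some line ends in the lighter of $A(t_1)$ and $B(t_1)$. After running for time $t_2$, the lines have merged into $N_{t_2}$ walks. By \eqref{eq:mix}, each of these ends in the lighter set with probability at most $\frac32y(t_1)$. Thus
\[
\Pr(\tau_2>t_1+\theta+t_2)\le\tfrac32\,\E[y(t_1)]\,\E[N_{t_2}]\le\tfrac12 .
\]
Restarting after each failure gives
\begin{equation}\label{eq:tau2}
\E[\tau_2]=O(t_1+\theta\log n+n\eps/\gamma).
\end{equation}

\emph{Expanders with $\pi_{\max}\le1/(36\theta^2)$.} By Lemma~\ref{lem:sharp} and \eqref{eq:fJ}, there is a constant $C$ such that $\E[f(t)]\le f(0)/2$ for $t\ge C\theta^3+C/f(0)$. Take $\eps=n^{-1/2}$. Lemma~\ref{lem:halve} allows $t_1=O(\log^4n+\sqrt n)$, and \eqref{eq:tau2} gives $\E[\tau_2]=O(\sqrt n)$.

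\emph{Expanders with $\pi_{\max}>1/(36\theta^2)$.} By \eqref{eq:mix}, two independent walks are at the same vertex after time $\theta$ with probability at least $\pi_{\max}^2/4=\Omega(\log^{-4}n)$. Repeating this and taking a union bound over pairs, $\Pr(N_t=1)\ge1/2$ for some $t=O(\log^6n)$. When all lines have merged, Lemma~\ref{lem:line} shows that at most one extreme opinion survives. So $\E[\tau_2]=O(\log^6n)$.

Adding the time $O(k+\log^3n)$ from Lemma~\ref{lem:three} completes the proof of Theorem~\ref{thm:main}.

\emph{General graphs.} Since $J\le2\theta y(0)$, \eqref{eq:fJ} gives $\E[f(t)]\le f(0)/2$ for $t\ge8\theta/f(0)$. Lemma~\ref{lem:halve} allows $t_1=O(\theta/\eps)$. With $\eps=\sqrt{(\log n)/n}$, the bound \eqref{eq:tau2} becomes $O(\sqrt{n\log n}/\gamma)$.

Once two adjacent opinions remain, the merging of all lines implies consensus. By Lemma~\ref{lem:coal} with $M=1/2$, consensus then takes expected time $O(n/\gamma)$. The bounds on $T_2$ and $T_1$ follow from Lemma~\ref{lem:three} and $\gamma\ge\Phi^2/2$.
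\end{proof}

\section{Distribution of the winning opinion}\label{sec:win}

Let $\hat X$ be the point of $\{\floor c,\ceil c\}$ nearest to $X^*$, and let $\Delta=|X^*-\hat X|$. As $\Delta$ is an integer and $\E[X^*]=c$,
\begin{equation}\label{eq:round}
\Pr(X^*\ne\hat X)\le\E[\Delta],\qquad|\E[\hat X]-c|\le\E[\Delta].
\end{equation}
The law of $\hat X$ is determined by its mean. So the conclusion of Theorem~\ref{thm:win}(i) holds whenever $\E[\Delta]=o(1)$. The next lemma shows that for this we need not wait until the extreme opinions have disappeared.

\begin{lemma}\label{lem:err}
For every stopping time $\tau$ of finite mean, $\E[\Delta]\le\sqrt{\rho\,\E[\tau]}+2\max_j\E[y_j(\tau)]$.
\end{lemma}
\begin{proof}
The supermartingale $a_{\ceil c}+b_{\floor c}$ has final value $\Delta$. Since $a_j-b_j=W-j$, we have $a_j=y_j+(W-j)_+$ and $b_j=y_j+(j-W)_+$. Hence
\[
a_{\ceil c}+b_{\floor c}\le y_{\ceil c}+y_{\floor c}+|W-c| .
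\]
Take expectations at time $\tau$ and use Lemma~\ref{lem:drift}(ii).
\end{proof}

\begin{lemma}\label{lem:moments}
On an expander, $\E[\Delta]=O(\sqrt{k\rho}+\rho^{1/16})$ and $\E[(X^*-c)^2]=O(1+k\rho)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:exp} with $r=1$ and $\phi=\Phi/15$. Then $\E[\sigma]=O(k)$, and $\E[Y(\sigma+s)]\le4$ for all $s\ge0$. As $\beta-1=\Omega(1)$, we have $\sum_{u,v}\pi_u\pi_v(X_u-X_v)^4=O(Y)$. By Cauchy--Schwarz,
\[
y_j^2\le a_jb_j\le\sum_{u\in A_j,\,v\in B_j}\pi_u\pi_v(X_u-X_v)^2=O\Big(\sqrt{\pi(A_j)\pi(B_j)\,Y}\Big).
\]
In particular $y_j(\sigma)=O(1)$. Since $y_j$ is a supermartingale, a second use of Cauchy--Schwarz gives, for $0\le s\le t$,
\[
\big(\E[y_j(\sigma+t)]\big)^4\le\big(\E[y_j(\sigma+s)^2]\big)^2=O\Big(\E\big[\pi(A_j(\sigma+s))\,\pi(B_j(\sigma+s))\big]\Big).
\]
By \eqref{eq:spec}, $\pi(A_j)\pi(B_j)\le Q_r(A_j,B_j)+e^{-\gamma r}$ for every $r>0$. Average the last display over $s\in[0,t]$ and apply \eqref{eq:key} from time $\sigma$. This gives
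\[
\big(\E[y_j(\sigma+t)]\big)^4=O(r/t+e^{-\gamma r}).
\]
With $t=\rho^{-1/2}$ and $r=\sqrt t$ we obtain $\E[y_j(\sigma+t)]=O(\rho^{1/16})$. Lemma~\ref{lem:err} with $\tau=\sigma+t$ proves the first claim.

On the integers of $[k]$, the function $(x-c)^2$ is an affine function plus a positive combination of the functions $(x-j)_+$. So $\pi((X-c)^2)$ is a supermartingale. At time $\sigma$ it equals
\[
(W-c)^2+\tfrac12\sum_{u,v}\pi_u\pi_v(X_u-X_v)^2=(W-c)^2+O(1).
\]
The second claim now follows from Lemma~\ref{lem:drift}(ii).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:win}}]
Part (i) follows from Lemma~\ref{lem:moments} and \eqref{eq:round}.

For (ii), let $K=\min\{\floor{(k-1)/2},\ceil{1/\rho}\}$, so that $K\ge1$ and $K\rho=\Theta(1)$. After a shift we may use the opinions $-K,\ldots,K$. We first find disjoint sets $S,S'$ such that
\begin{equation}\label{eq:sets}
\sum_{v\in S}\pi_v^2\ge\frac\rho4,\qquad\pi(S')\ge\max\Big\{\pi(S),\frac14\Big\}-o(1),\qquad\max_{v\in S'}\pi_v\le n^{-1/4}.
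\end{equation}
Call $v$ \emph{large} if $\pi_v>n^{-1/4}$. There are at most $n^{1/4}$ large vertices, and they span at most $\sqrt n$ edges. Their total degree is thus at most $m+\sqrt n$, and their measure is at most $1/2+o(1)$. If they contribute at least half of $\rho$, let $S$ consist of them and let $S'=S^C$. Otherwise split the remaining vertices into two sets whose measures differ by at most $n^{-1/4}$. Let $S$ be the one that contributes more to $\rho$, and $S'$ the other. In both cases \eqref{eq:sets} holds.

Put opinion $\ceil{K/2}$ on $S$ and $0$ elsewhere. While the average is positive and some opinion in $S'$ exceeds $-K$, lower one such opinion by $1$. If $K\ge2$, then $\ceil{K/2}\le2K/3$, so by \eqref{eq:sets} this ends with $-n^{-1/4}\le c\le0$. If $K=1$, it may instead end with $0<c=\pi(S)-\pi(S')=o(1)$. Either way, the resulting initial configuration has $c=o(1)$.

Suppose that $\Pr(\Delta>0)\to0$ along some subsequence of the graphs. By Lemma~\ref{lem:moments} applied with $2K+1$ opinions, $\E[\Delta^2]\le\E[(X^*-c)^2]=O(1)$. Hence $\E[\Delta]\to0$ by Cauchy--Schwarz. The variable $\hat X$ does not take both signs, so \eqref{eq:round} gives $\E|X^*|\le|c|+2\E[\Delta]\to0$.

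Let $\zeta$ be the first time that either $|W|\ge1$ or consensus is reached. Then $|W(\zeta)|\le2$, and $\E|W(\zeta)|\le\E|X^*|\to0$ because $W$ is a bounded martingale. The expected sum of the squared jumps of $W$ up to time $\zeta$ is therefore
\[
\E[W(\zeta)^2]-c^2\le2\,\E|W(\zeta)|\to0 .
\]
However, with high probability $|W(\zeta)|<1$, which means that the process is in consensus on $0$ at time $\zeta$. In that case every $v\in S$ has moved at least $K/2$ times. The sum of the squared jumps is then at least $K\rho/8=\Omega(1)$, a contradiction.
\end{proof}

\begin{proof}[{\bf Completion of the proof of Theorem~\ref{thm:gen}}]
After time $\tau_3$, $y_j=0$ unless $j$ is the middle of the three remaining values. For that value, \eqref{eq:fJ} and $J\le2\theta y(0)\le\theta$ apply from time $\tau_3$. So $\E[y_j(\tau_3+t)]\le\sqrt{\theta/t}$ for every $j$. Taking $t=\sqrt{\theta/\rho}$ in Lemma~\ref{lem:err},
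\[
\E[\Delta]\le\sqrt{\rho\,\E[\tau_3]}+3(\rho\theta)^{1/4}.
\]
By Lemma~\ref{lem:three} and $\theta=O(\Phi^{-2}\log n)$, this is $o(1)$ under the stated condition.
\end{proof}

\end{document}
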